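\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\h}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\Sk}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\ES}{\operatorname{ES}}
\newcommand{\ESl}{\ES_l}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[The Erd\H os--Szekeres theorem for lines]{The order of magnitude in the Erd\H os--Szekeres theorem for lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many lines in general position in the plane are needed to guarantee that
$n$ of them are in convex position? B\'ar\'any, Rold\'an-Pensado and T\'oth
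placed the answer between constant multiples of $4^n/n$ and $4^n/\sqrt n$.
We close this gap by proving that it is of order $4^n/n$, and we also raise the
constant in the lower bound. If up to $k-1$ lines may pass through a point, the
answer is of order $k4^n/n$, uniformly in $k$ and $n$.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H os and Szekeres \cite{ES1935} proved that, for each $n\ge3$, every large
enough planar point set in general position includes the vertices of a convex
$n$-gon. The least size $\ES(n)$ that suffices satisfies
\[
2^{n-2}+1\le\ES(n)\le 2^{n+O(n^{1/3})}.
\]
The lower bound is from \cite{ES1960}. The upper bound appears in a recent
preprint of Hu, Shao and Shen \cite{HSS2026}, which follows the work of Suk
\cite{Suk2017} and of Holmsen, Mojarrad, Pach and Tardos \cite{HMPT2020}.

This paper is about the same question for lines. All our families of lines are
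finite, and contain no vertical line and no parallel pair. A family is in
\emph{general position} if, in addition, no point lies on three of its lines.
Its \emph{cells} are the components of the plane with the lines removed, and an
\emph{$r$-cell} is a cell with $r$ sides. A family of $r$ lines is in
\emph{convex position} if it has an $r$-cell, bounded or not. This property
passes to subfamilies. We write $\ESl(n)$ for the least $N$ such that any $N$
lines in general position include $n$ in convex position.

That $\ESl(n)$ is finite follows from a result of Harborth and M\"oller
\cite{HM1994}. B\'ar\'any, Rold\'an-Pensado and T\'oth \cite{BRT2015} proved
\begin{equation}\label{eq:BRT}
2\binom{n-4}{\lceil n/2\rceil-1}^2\le\ESl(n)\le\binom{2n-4}{n-2}.
\end{equation}
The two sides grow like $4^n/n$ and $4^n/\sqrt n$. Furukawa \cite{Fur2024}
extended the problem to families with concurrent lines, but we know of no
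improvement of the bounds of \cite{BRT2015} in general position.

Our main result determines $\ESl(n)$ up to a constant factor.

\begin{theorem}\label{th:main}
For every $n\ge3$,
\[
\frac1{58}\cdot\frac{4^n}{n}<\ESl(n)\le3\cdot\frac{4^n}{n}.
\]
\end{theorem}

The upper bound gains a factor of order $\sqrt n$ over \eqref{eq:BRT}. The
construction behind the lower bound is asymptotically $7/2$ times the left side
of \eqref{eq:BRT}. We do not determine the best constant.

The upper bound starts from the encoding by lattice paths, or equivalently by
down-sets, that Moshkovitz and Shapira \cite{MS2014} found for the cups and caps
theorem. Related encodings are used in \cite{NY2016,BB2025,CFH2024,HSS2026},
and \cite{HSS2026} also joins chains from two halves of a point set. The
encoding alone gives $\binom{2n-4}{n-2}$, the number of all paths. We split the
lines into two halves by slope and use all four quadrants at a crossing between
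the halves. This forces most paths to pass close to a single lattice point,
which accounts for the factor $\sqrt n$.

In Section~\ref{sec:conc} we drop general position and obtain the right order of
magnitude in Furukawa's problem. The same argument gives the right order in the
cups and caps theorem of Conlon, Fox, He, Mubayi, Suk and Verstra\"ete
\cite{CFH2024}.

\section{Small values of \texorpdfstring{$\ESl(n)$}{ESl(n)}}

The values $\ESl(3)=3$, $\ESl(4)=4$ and $\ESl(5)=7$ are known \cite{BRT2015}.
Table~\ref{table:values} lists lower bounds for the next few. The earlier
entries come from \cite[Section 2 and Theorem 4.3]{BRT2015}, and the new ones
from Proposition~\ref{prop:examples} below.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
$n$ & earlier bound & new bound\\
\hline
$6$ & $15$ & $19$\\
$7$ & $43$ & $55$\\
$8$ & $73$ & $181$\\
$9$ & $421$ & $701$\\
\hline
\end{tabular}
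\vspace{10pt}
\caption{Lower bounds for $\ESl(n)$.}
\label{table:values}
\end{table}

To pass from binomial coefficients to the form in Theorem~\ref{th:main} we use
\begin{equation}\label{eq:wallis}
\frac{4^s}{\sqrt{\pi(s+1/2)}}\le\binom{2s}{s}\le\frac{4^s}{\sqrt{\pi(s+1/4)}}
\qquad(s\ge0).
\end{equation}
Indeed, with $w_s=4^{-s}\binom{2s}s$, the sequence $(s+1/2)w_s^2$ decreases, the
sequence $(s+1/4)w_s^2$ increases, and both tend to $1/\pi$.

Put $\mu(s)=\binom s{\lfloor s/2\rfloor}$, so that $\mu(s)=\mu(s+1)/2$ for odd
$s$. By \eqref{eq:wallis}, $\frac\pi2\,4^{-s}\mu(s)^2$ is at most $1/(s+1/2)$
for even $s$ and at most $1/(s+3/2)$ for odd $s$. Since
$(s+1/2)(s+5/2)\ge(s+1)^2$, it follows that
\begin{equation}\label{eq:middle}
\mu(\lfloor r/2\rfloor)\,\mu(\lceil r/2\rceil)\le\frac4\pi\cdot\frac{2^r}{r+1}
\qquad(r\ge0).
\end{equation}

\section{The upper bound for \texorpdfstring{$\ESl(n)$}{ESl(n)}}\label{sec:upper}

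In this section $M=n-2$, and $\F$ is a family with no $n$ lines in convex
position. General position is not needed before Lemma~\ref{lem:count}.

We view lines as linear functions. A \emph{convex chain} of a family $\G$ is the
graph of the maximum of a nonempty subfamily of $\G$, and a \emph{concave chain}
is the graph of a minimum. The \emph{bends} of a chain are the points where it
passes from one line to another. A convex (concave) chain with $r-1$ bends runs
along $r$ lines. These are in convex position and are called an \emph{$r$-cup}
(\emph{$r$-cap}). So every chain of $\F$ has at most $M$ bends.

Let $\G\subset\F$, let $p\in\G$, and let $t$ be real. Consider the convex chains
of $\G$ that coincide with $p$ near $x=t$. Let $\alpha_p^-(t)$ be the largest
number of bends that such a chain has in $x<t$, and $\alpha_p^+(t)$ the largest
number in $x>t$. Define $\beta_p^-(t)$ and $\beta_p^+(t)$ in the same way with
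concave chains, and put
\[
A_p(t)=(\alpha_p^-(t),\beta_p^-(t)),\qquad B_p(t)=(\alpha_p^+(t),\beta_p^+(t)).
\]
The part of such a chain on either side of $t$ can be replaced by $p$, or by the
corresponding part of another such chain of the same kind. Hence both
coordinates of $A_p$ are nondecreasing, both coordinates of $B_p$ are
nonincreasing, and the numbers
\[
i_p=M-\alpha_p^--\alpha_p^+,\qquad j_p=M-\beta_p^--\beta_p^+
\]
are nonnegative. We also put
\[
\delta_p=i_p+j_p,\qquad u_p=\alpha_p^--\alpha_p^+,\qquad v_p=\beta_p^+-\beta_p^-.
\]
All these are step functions of $t$. The function $u_p$ is nondecreasing and
$v_p$ is nonincreasing. One-sided limits are denoted by $t+$ and $t-$.

A \emph{lattice path} has steps $(1,0)$ and $(0,1)$. Two points are
\emph{incomparable} if one has a strictly larger first coordinate and a strictly
smaller second coordinate than the other. No lattice path contains two
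incomparable points.

\begin{lemma}\label{lem:inside}
Let $p,p'\in\G$ cross at abscissa $t$, where $p$ has the smaller slope. Then
\[
(\alpha_p^-(t),\beta_p^-(t+))\quad\text{and}\quad(\alpha_{p'}^-(t+),\beta_{p'}^-(t))
\]
are incomparable, and so are
\[
(\alpha_p^+(t-),\beta_p^+(t))\quad\text{and}\quad(\alpha_{p'}^+(t),\beta_{p'}^+(t-)).
\]
If no third line of $\G$ passes through the crossing, these four points are
$A_p(t+)$, $A_{p'}(t+)$, $B_p(t-)$ and $B_{p'}(t-)$.
\end{lemma}

\begin{proof}
Follow a convex chain attaining $\alpha_p^-(t)$ up to the crossing, and continue
along $p'$. This gives $\alpha_{p'}^-(t+)>\alpha_p^-(t)$. In the same way
\[
\beta_p^-(t+)>\beta_{p'}^-(t),\qquad\alpha_p^+(t-)>\alpha_{p'}^+(t),\qquad
\beta_{p'}^+(t-)>\beta_p^+(t).
\]
If there is no third line, a convex chain can bend at the crossing only from $p$
to $p'$, and a concave chain only from $p'$ to $p$. Then $\alpha_p^-$,
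$\beta_{p'}^-$, $\beta_p^+$ and $\alpha_{p'}^+$ are constant near $t$.
\end{proof}

Let $N=|\F|$. Let $\LL$ consist of the $\lfloor N/2\rfloor$ lines of smallest
slope, and let $\RR=\F\setminus\LL$. For the rest of this section, \emph{the
functions attached to a line are computed within its own half}, that is, with
$\G=\LL$ or $\G=\RR$. This is what keeps the two chains in the next proof from
crossing twice.

\begin{lemma}\label{lem:across}
Let $p\in\LL$ and $q\in\RR$. Evaluate all functions at the abscissa $t$ of
$p\cap q$, and put $D=\delta_p+\delta_q$. Then $D\ge4$, and each of $u_p,v_p$
differs from each of $u_q,v_q$ by at most $2D-6$.
\end{lemma}

\begin{proof}
We claim that each of the sums
\begin{equation}\label{eq:four}
\alpha_p^-+\alpha_q^+,\qquad\alpha_q^-+\beta_p^-,\qquad
\beta_p^++\beta_q^-,\qquad\beta_q^++\alpha_p^+
\end{equation}
is at most $M-1$. For the first, follow a convex chain of $\LL$ attaining
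$\alpha_p^-$ up to $p\cap q$, and continue along a convex chain of $\RR$
attaining $\alpha_q^+$. The result is a convex chain with
$\alpha_p^-+\alpha_q^++1$ bends. The third sum is treated likewise with concave
chains.

For the second, take a concave chain $f$ of $\LL$ attaining $\beta_p^-$ and a
convex chain $g$ of $\RR$ attaining $\alpha_q^-$, both without bends to the
right of $t$. Every slope of $f$ is smaller than every slope of $g$, so $f-g$ is
strictly decreasing, and it vanishes at $t$. Therefore the region
$g(x)<y<f(x)$ is a cell with a side on each of the $\alpha_q^-+\beta_p^-+2$
lines of the two chains. This number is at most $n-1=M+1$. The fourth sum is
treated likewise, with a cell to the right of $t$. This proves the claim.

Substitute $2\alpha^\pm=M-i\mp u$ and $2\beta^\pm=M-j\pm v$ into
\eqref{eq:four}. We get
\begin{align*}
u_p-u_q&\le i_p+i_q-2, & u_q-v_p&\le i_q+j_p-2,\\
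v_p-v_q&\le j_p+j_q-2, & v_q-u_p&\le j_q+i_p-2.
\end{align*}
The left sides add up to $0$ and the right sides to $2D-8$, so $D\ge4$. Each
right side lies between $-2$ and $D-2$. So each left side is at most
$D-2\le2D-6$. Each left side is also minus the sum of the other three, hence at
least $-(2D-6)$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\F$ be in general position and let $q$ be a line in one of the halves. Let
$i,j\ge0$ and $\delta=i+j$. Let $\h$ be the set of lines $p$ in the other half
such that $i_p=i$, $j_p=j$ and $\delta_q\le\delta$ at the abscissa $t_p$ of
$p\cap q$. If $\h$ is not empty, then $2\le\delta\le2M$ and
\begin{equation}\label{eq:count}
|\h|\le(4\delta-5)\cdot\frac4\pi\cdot\frac{2^{2M-\delta}}{2M-\delta+1}.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\delta\le2M$, and Lemma~\ref{lem:across} gives $\delta\ge2$. Put
$T=(M-i,M-j)$. For $p\in\h$ we have $A_p(t_p)=T-B_p(t_p)$. So the points
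\begin{equation}\label{eq:prescribed}
A_p(t)\quad(t\le t_p),\qquad T-B_p(t)\quad(t\ge t_p)
\end{equation}
form a coordinatewise nondecreasing sequence between $(0,0)$ and $T$. Let
$\Pi_p$ be the nonempty set of lattice paths from $(0,0)$ to $T$ that contain
all of them.

\smallskip
\noindent\emph{Step 1. The sets $\Pi_p$ are pairwise disjoint.}
Let $p,p'\in\h$ cross at abscissa $t$. The crossing is not on $q$, and the slope
of $q$ is not between the slopes of $p$ and $p'$. Hence $t$ is smaller than both
$t_p$ and $t_{p'}$, or larger than both. By Lemma~\ref{lem:inside}, in the first
case $A_p(t+)$ and $A_{p'}(t+)$ are incomparable, and in the second case
$T-B_p(t-)$ and $T-B_{p'}(t-)$ are. So no path belongs to both sets.

\smallskip
\noindent\emph{Step 2. The size of $\bigcup_p\Pi_p$ is at most the right side of
\eqref{eq:count}.}
Consider the closed intervals with endpoints $u_q(t)$ and $v_q(t)$, for all $t$.
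Any two of them meet, because $u_q$ is nondecreasing and $v_q$ is nonincreasing.
So they have a common point $\gamma$, which depends only on $q$. Let $p\in\h$,
$u=u_p(t_p)$ and $v=v_p(t_p)$. Lemma~\ref{lem:across}, with $D\le2\delta$, gives
\begin{equation}\label{eq:near}
|u-\gamma|\le4\delta-6,\qquad|v-\gamma|\le4\delta-6.
\end{equation}

For a lattice point $(a,b)$ write $U=2a-(M-i)$ and $V=(M-j)-2b$. Along a path,
$U$ is nondecreasing and $V$ is nonincreasing, and at $A_p(t_p)$ they equal $u$
and $v$. A path in $\Pi_p$ has $r=2M-\delta$ steps. Its \emph{midpoint} is the
point reached after $\lfloor r/2\rfloor$ steps, and there $V-U\in\{0,1\}$. If
the midpoint comes no later than $A_p(t_p)$, it satisfies $v-1\le V-1\le U\le u$.
Otherwise it satisfies $u\le U\le V\le v$. By \eqref{eq:near}, in both cases
\[
\gamma-4\delta+5\le U\le\gamma+4\delta-6.
\]
The integer $U$ has the parity of $M-i$ and determines the midpoint. So there
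are at most $4\delta-5$ possible midpoints. Each lies on at most
$\mu(\lfloor r/2\rfloor)\mu(\lceil r/2\rceil)$ paths from $(0,0)$ to $T$, and
\eqref{eq:middle} completes the step. The two steps together give
\eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, upper bound]
If $M<1000$, then $n\le18\sqrt{\pi M}$, so \eqref{eq:wallis} gives
\begin{equation}\label{eq:small}
\binom{2M}M\le\frac98\cdot\frac{4^n}n,
\end{equation}
and \eqref{eq:BRT} suffices. Let $M\ge1000$, and let $\F$ be in general
position.

Charge each pair in $\LL\times\RR$ to the line whose value of $\delta$ at their
crossing is smaller, breaking ties arbitrarily. There are $\delta+1$ pairs
$(i,j)$ with sum $\delta$. By Lemma~\ref{lem:count}, each line is therefore
charged at most
\[
K=\frac4\pi\sum_{\delta=2}^{2M}(\delta+1)(4\delta-5)\frac{2^{2M-\delta}}{2M-\delta+1}
\]
times. Hence $(N^2-1)/4\le|\LL|\,|\RR|\le KN$, and so $N\le4K+1$.

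It remains to estimate $K$. For $2\le\delta\le2M$ we have
$\delta(2M-\delta+1)\ge2M$, so
\[
\frac{2n}{2M-\delta+1}=1+\frac{\delta+3}{2M-\delta+1}\le1+\frac{\delta(\delta+3)}{2M}.
\]
The sums $\sum_{\delta\ge1}\delta^e2^{-\delta}$ for $e=0,\dots,4$ are
$1,2,6,26,150$. They give
\[
\sum_{\delta\ge2}\frac{(\delta+1)(4\delta-5)}{2^\delta}=18,\qquad
\sum_{\delta\ge2}\frac{(\delta+1)(4\delta-5)\delta(\delta+3)}{2^\delta}=812.
\]
Consequently
\begin{equation}\label{eq:K}
4K\le\frac1{2\pi}\left(18+\frac{406}M\right)\frac{4^n}n<2.93\cdot\frac{4^n}n,
\end{equation}
and $\ESl(n)\le4K+2\le3\cdot4^n/n$.
\end{proof}

\section{Lower bounds for \texorpdfstring{$\ESl(n)$}{ESl(n)}}\label{sec:lower}

As in \cite{BRT2015}, we replace lines by thin families of nearly parallel
lines. Call a family a \emph{bundle} if none of its crossings lies in the strip
$|x|\le1$. Our bundles are a four-parameter form of the construction in
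\cite[Proposition 4.2]{BRT2015}. The gain comes from the way they are put
together.

\begin{lemma}\label{lem:bundle}
For all integers $a,b,c,d\ge0$ there is a bundle of $\binom{a+b}a\binom{c+d}c$
lines in general position with the following properties.
\begin{itemize}
\item[(i)] A convex chain has at most $a$ bends in $x<0$ and at most $c$ in
$x>0$. A concave chain has at most $b$ bends in $x<0$ and at most $d$ in $x>0$.
\item[(ii)] If a cell of a subfamily meets the axis $x=0$ in a bounded segment,
then at most one of its sides is contained in $x>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $s=c+d$. Let $t_h=h+1$ for $1\le h\le s$, and $t_h=-(h-s+1)$ for $h>s$. Take
all $0$--$1$ words $w$ of length $s+a+b$ with $c$ ones among the first $s$
digits and $a$ zeros among the others. Identify $w$ with the line
\[
y=\sum_h\varepsilon^hw_h(x-t_h),
\]
where $\varepsilon>0$ is small. If two words first differ in position $h$, then
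the one with digit $1$ there has the larger slope, and the lines cross at an
abscissa within $1/4$ of $t_h$. We call $h$ the \emph{level} of the crossing.
The three pairs among three words cannot all have the same level, so we have a
bundle in general position.

Traverse a convex chain from left to right. At a bend of level $h$, digit $h$
changes from $0$ to $1$ and the earlier digits stay the same. So consecutive
bends have different levels. The bends in $x>0$ thus have increasing levels, all
at most $s$, and the last line of the chain has a $1$ in each of these
positions. The bends in $x<0$ have decreasing levels, all greater than $s$, and
the first line has a $0$ in each of these positions. For concave chains exchange
$0$ and $1$. This proves (i).

For (ii), let $p$ and $q$ bound the cell $C$ from above and from below at $x=0$.
A side contained in $x>0$ starts at a bend of the upper or lower boundary of
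$C$. Let $z$ be a leftmost such bend in $x>0$, and let $h\le s$ be its level.
Suppose that at $z$ the upper boundary passes from $p$ to $p'$. (For the lower
boundary exchange $0$ and $1$.) Then $p_h=1$ and $p'_h=0$.

The words $p$ and $q$ agree in the first $h$ positions. Indeed, if they first
differed in position $h'\le h$, the lines would cross in $x>0$. Then $p$ would
have the smaller slope, so $p_{h'}=0$ and $h'<h$. But then $C$ would end to the
left of $z$.

It follows that $q_h=1$, that $p'$ and $q$ cross at level $h$, and that $C$ lies
to the left of this crossing. So any other bend of the boundary of $C$ in $x>0$
has level $h$. The first one on the upper boundary would require $p'_h=1$, and
the first one on the lower boundary would require $q_h=0$. Hence $z$ is the only
one.
\end{proof}

Let $\Sk$ be a family in general position, called the \emph{skeleton}. For each
$\ell\in\Sk$ choose positively oriented affine coordinates in which $\ell$ is
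the $x$-axis and all crossings on $\ell$ have $|x|<1$. Draw a bundle in these
coordinates, compress it by $(x,y)\mapsto(x,\eta y)$, and call the result
$\B_\ell$. We always describe $\B_\ell$ in the coordinates of $\ell$. The union
$\F$ of the bundles, for small $\eta>0$, is a \emph{blow-up} of $\Sk$.

As $\eta\to0$, the lines of $\B_\ell$ tend to $\ell$. Crossings between
$\B_\ell$ and $\B_{\ell'}$ tend to $\ell\cap\ell'$, and crossings within
$\B_\ell$ tend to points of $\ell$ with $|x|>1$. So for small $\eta$ there are
no vertical or parallel lines in $\F$, and three lines of $\F$ can be concurrent
only within a bundle.

Each line $\ell$ has two \emph{ends}, $x\to-\infty$ and $x\to+\infty$. The parts
of a chain of $\B_\ell$ in $x\le-1$ and in $x\ge1$ are its \emph{tails} at these
ends. The boundary of an unbounded cell of a subfamily of $\Sk$ goes to infinity
along two ends, which we call the ends of the cell.

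\begin{lemma}\label{lem:blowup}
Let $\eta$ be small. Suppose that $\G\subset\F$ is in convex position, has at
least five lines, and is not contained in one bundle. Put
$\G_\ell=\G\cap\B_\ell$ and $\Sk'=\{\ell:\G_\ell\ne\emptyset\}$. Then one of the
following holds.
\begin{itemize}
\item[(a)] For some $\ell$ we have $|\G|=|\G_\ell|+1$, and $\G_\ell$ has a
$|\G_\ell|$-cell that meets $x=0$ in a bounded segment. Either all sides of this
cell meet $x\le0$, or all of them meet $x\ge0$.
\item[(b)] The family $\Sk'$ has an $|\Sk'|$-cell $P$. For each $\ell\in\Sk'$
the lines of $\G_\ell$ form a chain, convex if $P$ is above $\ell$ and concave
otherwise. All bends of these chains lie in the tails at the ends of $P$. In
particular, there are none if $P$ is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ be a $|\G|$-cell of $\G$, and let $C_\ell$ be the cell of $\G_\ell$ that
contains it.

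\smallskip
\noindent\emph{Case 1.} For some $\ell$, the cell $C$ is above one line of
$\G_\ell$ and below another. A line of $\B_{\ell'}$, $\ell'\ne\ell$, meets the
region between these two lines in a short segment near $\ell\cap\ell'$. These
segments lie in the strip $|x|<1$ and are pairwise disjoint. Every line of
$\G\setminus\G_\ell$ meets $C_\ell$, and the strip contains no crossing of
$\B_\ell$. So $C_\ell$ meets the strip in a trapezoid, which these lines cut
from top to bottom in disjoint segments. If $C$ were between two of them, it
would have only four sides. Hence there is just one such line, and $C$ is the
left or the right part of $C_\ell$. This is (a).

\smallskip
\noindent\emph{Case 2.} For each $\ell\in\Sk'$, the cell $C$ is above all lines
of $\G_\ell$ or below all of them. Then $C_\ell$ is bounded by a chain that uses
every line of $\G_\ell$. Let $p_\ell$ be its line in the strip. The lines
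$p_\ell$ are in convex position, with a cell $C'\supset C$. They are a small
perturbation of $\Sk'$, so $C'$ corresponds to an $|\Sk'|$-cell $P$ of $\Sk'$.

Suppose that a tail of the chain of $\G_\ell$ has a bend. Then this tail
contains a side of $C$. It meets no line of another bundle, so all of it lies on
the boundary of $C$. Its initial point is therefore a boundary point of $C'$ on
$p_\ell$, beyond all crossings of $p_\ell$ with the other lines $p_{\ell'}$. So
the corresponding end of $\ell$ is an end of $P$. This is (b).
\end{proof}

Travelling outwards along an end, we can speak of its left and its right. An
unbounded cell lies to the left of one of its ends and to the right of the
other.

\begin{prop}\label{prop:weights}
Let $n\ge5$, and let $\Sk$ be a skeleton no subfamily of which has a bounded
cell with $n$ or more sides. Assign nonnegative integers $\lambda(e)$ and
$\rho(e)$ to every end $e$ so that the following hold.
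\begin{itemize}
\item[(1)] If an unbounded $r$-cell $(r\ge1)$ of a subfamily of $\Sk$ lies to
the left of its end $e$ and to the right of its end $e'$, then
$r+\lambda(e)+\rho(e')\le n-1$.
\item[(2)] On each line, $\lambda+\rho$ is at most $n-4$ at one end and at most
$n-3$ at the other.
\end{itemize}
Then
\[
\ESl(n)>\sum_{\ell\in\Sk}\ \prod_{e\text{ an end of }\ell}
\binom{\lambda(e)+\rho(e)}{\lambda(e)}.
\]
\end{prop}

\begin{proof}
Choose the coordinates of $\ell$ so that its end $e^-$, where $x\to-\infty$, has
$\lambda+\rho\le n-4$. Let $e^+$ be the other end. Use the bundle of
Lemma~\ref{lem:bundle} with
\[
a=\rho(e^-),\qquad b=\lambda(e^-),\qquad c=\lambda(e^+),\qquad d=\rho(e^+).
\]
The blow-up $\F$ is in general position and has the stated size. Let
$\G\subset\F$ be in convex position with $|\G|\ge5$. We show that
$|\G|\le n-1$.

Suppose first that $\G$ lies in one bundle. If it is a cup or a cap, it has at
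most $1+a+c$ or $1+b+d$ lines, and (1) with $r=1$ applies. Otherwise its cell
has both a lower and an upper boundary, which are parts of a convex and of a
concave chain. If the cell misses $x=0$, it has at most
$\max\{a+b,c+d\}+2\le n-1$ sides. If it meets $x=0$, then at most $a+b+2\le n-2$
sides meet $x\le0$, and by Lemma~\ref{lem:bundle}(ii) there is at most one more.

If $\G$ is not in one bundle, we apply Lemma~\ref{lem:blowup}. In case (a), the
same count gives $|\G|\le1+\max\{a+b+2,3\}\le n-1$. In case (b), $|\G|$ is
$|\Sk'|$ plus the number of bends. If $P$ is bounded, this is $|\Sk'|\le n-1$.
If $P$ lies to the left of its end $e$ and to the right of its end $e'$, then by
Lemma~\ref{lem:bundle}(i) there are at most $\lambda(e)+\rho(e')$ bends, and (1)
applies.
\end{proof}

We use two skeletons, a triangle and a heptagon.

\begin{prop}\label{prop:examples}
Put $h=\lceil n/2\rceil-2$. Then
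\[
\ESl(n)>3\binom{n-4}{h}\binom{n-3}{h}\quad\text{for }n\ge5,
\]
and
\[
\ESl(n)>7\binom{n-4}{h-1}\binom{n-4}{h}\quad\text{for }n\ge8.
\]
\end{prop}

\begin{proof}
In both cases we start from $\lambda=h$ and $\rho=n-3-h$ at every end, and lower
some of these numbers by one. Before the lowering, (1) holds for $r\le2$.

For the first bound, let $\Sk$ consist of the side lines of an equilateral
triangle. It has three unbounded $3$-cells. For each of them, lower $\rho$ at
the end that has the cell on its right. Now (1) holds for $r=3$ as well. By
rotational symmetry, exactly one end of each line has been changed. So (2)
holds, and Proposition~\ref{prop:weights} gives the bound.

For the second, let $\Sk$ consist of the side lines of a regular heptagon $H$
with centre at the origin and inradius $1$. Bounded cells have at most $7<n$
sides. At each end, lower $\lambda$ if $H$ is on the left, and lower $\rho$ if
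$H$ is on the right. Then $\lambda+\rho=n-4$ everywhere. Each line has one end
with $\lambda=h-1$ and one with $\lambda=h$. It remains to verify (1).

Let $P$ be an unbounded $r$-cell of a subfamily, with $r\ge3$. Call a side of
$P$ \emph{inner} if $P$ and $H$ are on the same side of its line, and
\emph{outer} otherwise. Let $\kappa\in\{0,1,2\}$ be the number of unbounded
sides that are inner. Condition (1) says that $r\le2+\kappa$.

The cell $P$ is given by inequalities $\langle z,\nu\rangle<\theta$, where $\nu$
is the outward unit normal of a side, and $\theta$ is $1$ for an inner side and
$-1$ for an outer one. Along the boundary the normals turn through less than
$\pi$. So if all sides are inner, then $r\le4=2+\kappa$, because five normals of
$H$ span an angle of at least $8\pi/7$.

Take any three sides, in their order along the boundary. Then
$\nu_2=\sigma\nu_1+\tau\nu_3$ with $\sigma,\tau>0$, and the triangle inequality
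gives $|\sigma-\tau|<1<\sigma+\tau$. Evaluating at an interior point of the
second side, we get
\[
\theta_2<\sigma\theta_1+\tau\theta_3.
\]
Hence the three sides are not all outer, and if the second is inner then all
three are inner. So if $P$ has an outer side, then it has at most two, and its
inner sides are among the two unbounded ones. Again $r\le2+\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, lower bound]
We show slightly more, namely that
\begin{equation}\label{eq:lower}
\ESl(n)-1>\frac{4^n}{58n}\qquad(n\ge3).
\end{equation}
For $n=3,4$ any $n-1$ lines will do. For $n=5,6,7$ the triangle gives $6$, $18$
and $54$ lines, which is enough. Let $n\ge8$ and $s=n-4$. The heptagon gives
$7\mu(s)^2$ lines if $s$ is odd, and $7\frac s{s+2}\mu(s)^2$ lines if $s$ is
even. By \eqref{eq:wallis}, $\frac\pi2\,4^{-s}\mu(s)^2$ is at least $1/(s+2)$ in
the first case and at least $1/(s+1)$ in the second. Since
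$s(s+4)\ge(s+1)(s+2)$, in both cases the number of lines is at least
\[
\frac{14}\pi\cdot\frac{4^s}{s+4}=\frac7{128\pi}\cdot\frac{4^n}n>\frac{4^n}{58n}.\qedhere
\]
\end{proof}

\begin{remark}
The heptagon gives $(7+o(1))\mu(n-4)^2$ lines. In the families of
\cite[Theorem 4.3]{BRT2015} the corresponding factor is $2$ for even $n$ and $4$
for odd $n$.
\end{remark}

\section{Concurrent lines}\label{sec:conc}

For $k\ge3$, let $\ESl(n,k)$ be the least $N$ such that any $N$ lines, no two of
them parallel, include $k$ concurrent lines or $n$ lines in convex position.
Thus $\ESl(n,3)=\ESl(n)$. Furukawa \cite{Fur2024} introduced this function. He
gave a lower bound of order $k4^n/n$ and an upper bound of order
$(n+k)4^n/\sqrt n$. The lower bound has the right order.

\begin{theorem}\label{th:conc}
For all $n\ge5$ and $k\ge3$,
\[
\frac{k-1}{1000}\cdot\frac{4^n}n<\ESl(n,k)\le9(k-2)\frac{4^n}n.
\]
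\end{theorem}

Without general position, two lines may share a lattice path. But a line that
shares a path with many others has many paths to choose from. We show this first
for cups and caps.

\begin{theorem}\label{th:cupcap}
Let $a,b,k\ge3$. A family with no $k$ concurrent lines, no $a$-cup and no
$b$-cap has at most $(2k-3)\binom{a+b-4}{a-2}$ lines.
\end{theorem}

\begin{proof}
Define $A_p$ as in Section~\ref{sec:upper}, with $\G$ the whole family. Let
$\Pi_p$ be the set of lattice paths from $(0,0)$ to $(a-2,b-2)$ that contain
$A_p(t)$ for all $t$. Call the point of $p$ with abscissa $t$ \emph{special} for
$p$ if $A_p(t)$ and $A_p(t+)$ differ in both coordinates, and let $m_p$ be the
number of such points. Each of them leaves at least two routes from $A_p(t)$ to
$A_p(t+)$, so $|\Pi_p|\ge2^{m_p}$.

Suppose that $p$ and $p'$ cross at abscissa $t$, in a point that is special for
neither. Of the first two points in Lemma~\ref{lem:inside}, one is then $A_p(t)$
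or $A_p(t+)$, and the other is $A_{p'}(t)$ or $A_{p'}(t+)$. They are
incomparable, so $\Pi_p$ and $\Pi_{p'}$ are disjoint.

Fix a path $\omega$, and let $N_m$ be the number of lines $p$ with
$\omega\in\Pi_p$ and $m_p\le m$. Any two of these lines cross in a point that is
special for one of them, and a point of $p$ lies on at most $k-2$ other lines.
Hence $\binom{N_m}2\le N_m\,m(k-2)$, which gives $N_m\le2m(k-2)+1$. Therefore
\[
\sum_{p:\,\omega\in\Pi_p}2^{-m_p}=\sum_{m\ge0}N_m2^{-m-1}\le2k-3.
\]
Now sum over all $\binom{a+b-4}{a-2}$ paths. Each line contributes
$|\Pi_p|2^{-m_p}\ge1$ to the left side.
\end{proof}

\begin{remark}
The duality $\{y=mx+c\}\mapsto(m,c)$ turns concurrent lines into collinear
points and exchanges cups with caps. So the same bound holds for point sets with
distinct abscissas and with no $k$ collinear points, no $a$-cup and no $b$-cap.
Conlon et al.\ \cite{CFH2024} proved this with a factor $O(k+\min\{a,b\})$ in
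place of $2k-3$. They also constructed such sets with at least
\[
\frac{k-1}2\binom{a+b-4}{a-2}-\frac{k-3}2\binom{a+b-6}{a-3}
\ge\frac{k+1}4\binom{a+b-4}{a-2}
\]
points. Hence Theorem~\ref{th:cupcap} is sharp up to a factor of $8$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:conc}]
Let $\F$ have $N$ lines, with no $k$ concurrent and no $n$ in convex position.
If $M=n-2<1000$, the upper bound follows from Theorem~\ref{th:cupcap},
\eqref{eq:small} and $2k-3\le3(k-2)$. For $M\ge1000$ we follow
Section~\ref{sec:upper}. General position was used there only in Step 1 of
Lemma~\ref{lem:count}, which we replace as follows.

Keep the notation of that lemma. Call the point of $p\in\h$ with abscissa $t$
special for $p$ if either $t<t_p$ and $A_p(t),A_p(t+)$ differ in both
coordinates, or $t>t_p$ and $B_p(t-),B_p(t)$ differ in both coordinates. With
$m_p$ the number of special points, we again have $|\Pi_p|\ge2^{m_p}$.

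Suppose that $p,p'\in\h$ cross at abscissa $t$, in a point that is not on $q$
and is special for neither. As before, $t$ is smaller than both $t_p$ and
$t_{p'}$, or larger than both. The first or the second pair in
Lemma~\ref{lem:inside}, respectively, then yields incomparable points in the
sequences \eqref{eq:prescribed} of $p$ and $p'$. So $\Pi_p$ and $\Pi_{p'}$ are
disjoint.

The point $p\cap q$ lies on at most $k-3$ further lines. So for a fixed path,
with $N_m$ defined as in the previous proof,
\[
\binom{N_m}2\le N_m\,m(k-2)+\frac{N_m(k-3)}2.
\]
Thus $N_m\le(2m+1)(k-2)$ and $\sum_mN_m2^{-m-1}\le3(k-2)$. Summing over paths,
we get $|\h|\le3(k-2)\,|\bigcup_p\Pi_p|$. By Step 2, \eqref{eq:count} holds with
an extra factor $3(k-2)$. The charging argument now gives $N\le12(k-2)K+1$, and
\eqref{eq:K} proves the upper bound.

For completeness we include a short proof of the lower bound. Take a skeleton of
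$\ESl(n-2)-1$ lines with no $n-2$ in convex position. Blow it up with bundles
that consist of $k-1$ lines through the point $(2,0)$. No $k$ lines of the
result are concurrent. Within a bundle, a cell has at most two sides and a chain
has at most one bend. By Lemma~\ref{lem:blowup}, a subfamily in convex position
has at most $\max\{4,(n-3)+2\}=n-1$ lines. Hence, by \eqref{eq:lower},
\[
\ESl(n,k)>(k-1)(\ESl(n-2)-1)>\frac{k-1}{928}\cdot\frac{4^n}n.\qedhere
\]
\end{proof}

\section{Final remarks}

Cups, caps and the cells in the proof of Lemma~\ref{lem:across} are all
unbounded. So the upper bounds in Theorems~\ref{th:main} and~\ref{th:conc}
produce $n$ lines with an \emph{unbounded} $n$-cell. Asking for an unbounded
cell therefore changes the answer by at most a constant factor.

The constant remains open. Our proofs give
\[
\frac7{128\pi}\le\liminf_{n\to\infty}\frac{n\ESl(n)}{4^n}
\le\limsup_{n\to\infty}\frac{n\ESl(n)}{4^n}\le\frac9\pi,
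\]
and we do not know whether the limit exists. Step 2 of Lemma~\ref{lem:count}
treats every midpoint by the worst case, so the upper constant can probably be
lowered. On the other side, Proposition~\ref{prop:weights} accepts any skeleton,
and we do not know whether some skeleton does better than the heptagon.

\end{document}
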